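# Sharp stability for the classification of Boltzmann–Fermi–Dirac equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu proved that, in every dimension $n\ge2$, the Fermi–Dirac entropy production $D(f)$ vanishes only at Fermi–Dirac distributions and indicators of balls. We prove the optimal quantitative form of this theorem. If $d(f)$ is the $L^1$ distance from $f$ to these equilibria, then, under lower bounds on the collision kernel,
$$D(f)\ge c\,d(f)^3\quad(n\ge3),\qquad D(f)\ge c\,d(f)^6\quad(n=2).$$
The constants depend on $f$ only through bounds on mass and energy, so the inequalities are uniform down to zero temperature. Neither exponent can be lowered. As an application, solutions for cutoff hard potentials converge to equilibrium faster than any power of time, at every temperature.

## 1. Introduction

### Setting

Let $n\ge2$. A collision consists of $v_1,v_2\in\mathbb R^n$ and
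$$v_{3,4}=\tfrac12(v_1+v_2)\pm\tfrac12|v_1-v_2|\sigma,\qquad \sigma\in S^{n-1}.$$
Put $d\mu=dv_1\,dv_2\,d\sigma$, and let $\vartheta$ be the angle between $\sigma$ and $v_1-v_2$. For $0\le f\le1$ write $\bar f=1-f$, $f_i=f(v_i)$, and
$$\Pi^+=f_1f_2\bar f_3\bar f_4,\qquad \Pi^-=\bar f_1\bar f_2f_3f_4,\qquad X=X_f=\sqrt{\Pi^+}-\sqrt{\Pi^-}.$$
For a kernel $\mathcal B=\mathcal B(|v_1-v_2|,\cos\vartheta)\ge0$, the entropy production satisfies
$$D(f)=\frac14\int\mathcal B\,(\Pi^+-\Pi^-)\log\frac{\Pi^+}{\Pi^-}\,d\mu\ \ge\ \mathcal D(f):=\int\mathcal B\,X^2\,d\mu .$$
Our lower bounds hold for the smaller functional $\mathcal D$. Unlike $D$, it does not automatically become infinite on non-equilibrium indicator functions.

Let $\mathcal E_+$ be the set of Fermi–Dirac distributions $(1+e^{b|v-v_0|^2-a})^{-1}$ with $b>0$. Let $\mathcal E_0$ be the set of indicators of balls, and let $\mathcal E=\mathcal E_+\cup\mathcal E_0$. Write $\langle v\rangle^2=1+|v|^2$.

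### Previous results

**Theorem (Lu; [1] for $n=3$, [2, Theorem 1.1, Lemmas 2.2–2.3] for $n\ge2$).** *Let $0\le f\le1$ and $0<\int\langle v\rangle^2f<\infty$. If $\Pi^+=\Pi^-$ $\mu$-a.e., then $f\in\mathcal E$. In any case, exactly one member of $\mathcal E$ has the mass, momentum and energy of $f$. It lies in $\mathcal E_+$ unless $f\in\mathcal E_0$.*

For $n=3$ and cutoff hard potentials, Lu and Wennberg [3] proved strong convergence of solutions at high temperature. Liu and Lu [4] proved it for general data, without a rate.

The quantitative results I know of all require a non-saturation bound $1-f\ge\kappa_0>0$. Under that bound, Borsoni [5] transferred Villani's entropy inequalities [8] to fermions. Borsoni and Lods [6] obtained the explicit $L^1$ rate $t^{-1/(2\gamma)}$ for hard potentials of exponent $\gamma$, when the quantum parameter is small in terms of the datum. These results do not apply near $\mathcal E_0$.

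### New results

We assume throughout that, for some $\gamma\in(-\infty,2]$:

**(H)** For every $\kappa>0$ there is $b_\kappa>0$ such that $\mathcal B\ge b_\kappa|v_1-v_2|^\gamma$ whenever $|v_1-v_2|\ge\kappa$ and $|\cos\vartheta|\le1-\kappa$.

This covers hard spheres and the usual hard, Maxwellian and soft potentials. For the sharp planar result we also assume:

**(H′)** $\inf\{\mathcal B:|v_1-v_2|\le R\}>0$ for every $R$.

For example, the planar contact interaction $\mathcal B\equiv1$ satisfies both conditions. Set
$$\|\varphi\|=\int|\varphi|\langle v\rangle^\gamma dv,\qquad \mathcal A_K=\Big\{0\le f\le1:\ \int f\ge K^{-1},\ \int\langle v\rangle^2f\le K\Big\},$$
and $g_{f,F}=\sqrt{f\bar F}-\sqrt{\bar fF}$. Define
$$d(f)=\inf_{F\in\mathcal E}\|f-F\|,\qquad \delta(f)=\inf_{F\in\mathcal E_0}\|f-F\|,\qquad d_2(f)^2=\inf_{F\in\mathcal E}\|g_{f,F}^2\|.$$
The number $\delta(f)$ acts as an effective temperature, and $d_2$ is a Hellinger-type distance.

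**Theorem 1 (stability).** *There is $c=c(n,K,\mathcal B)>0$ such that the following hold for all $f\in\mathcal A_K$.*

*(a) If $n\ge3$, then*
$$\mathcal D(f)\ \ge\ 9c\,\delta(f)^2d_2(f)^2\ \ge\ c\,\delta(f)\,d(f)^2\ \ge\ c\,d(f)^3 .$$

*(b) If $n=2$ and (H′) holds, then $\mathcal D(f)\ge c\,d(f)^6$.*

*(c) If $n\ge2$ and $\delta(f)\ge\delta_0>0$, then $\mathcal D(f)\ge c'\,d_2(f)^2$, where $c'>0$ also depends on $\delta_0$.*

**Theorem 2 (optimality).** *Suppose $\mathcal B\le C\langle v_1-v_2\rangle^2$. There is $K$ for which the following hold.*

*(a) If $n\ge3$, $0<\eta\le1$ and $T>0$ is small, some $f\in\mathcal A_K$ has $\delta(f)\asymp T$, $d(f)\asymp\eta T$ and $D(f)\le C\delta(f)d(f)^2$.*

*(b) If $n=2$ and $\epsilon>0$ is small, some $f\in\mathcal A_K$ has $d(f)\asymp\epsilon$ and $D(f)\le C\epsilon^6\log(1/\epsilon)$.*

Thus the exponents $3$ and $6$ cannot be lowered, even for the larger functional $D$.

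Let $S(f)=-\int(f\log f+\bar f\log\bar f)$ be the entropy. The next inequality needs no non-saturation bound, pointwise lower bound or regularity.

**Theorem 3.** *Let $n\ge2$, $F\in\mathcal E_+$, $k>2$, $k\ge4-\gamma$ and $M<\infty$. There is $c>0$ such that*
$$D(f)\ge c\,\big(S(F)-S(f)\big)^{1+\frac{2-\gamma}{k-2}}$$
*for every $0\le f\le1$ that has the mass, momentum and energy of $F$ and satisfies $\int\langle v\rangle^kf\le M$.*

**Corollary 4.** *Let $n=3$ and $\mathcal B=|v_1-v_2|^\gamma b(\cos\vartheta)$ with $0<\gamma\le2$. Suppose $b$ is even, integrable, and bounded below by a positive constant on each compact subset of $(-1,1)$. Let $0\le f_0\le1$ and $0<\int\langle v\rangle^2f_0<\infty$, and let $F\in\mathcal E$ have the same mass, momentum and energy. Then the conservative solution of the homogeneous Boltzmann–Fermi–Dirac equation satisfies $\|f(t)-F\|_{L^1}=O(t^{-N})$ for every $N$. If $\gamma=2$, the convergence is exponential.*

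The constants come from compactness and are not explicit. Lu's theorem is used to identify limits.

### Method

We follow the compactness and linearization scheme of Bianchi and Egnell [9], after magnifying a thin shell around the Fermi sphere. This magnification is familiar in Fermi liquid theory. Anwasia and Arsénio [10] study it for hydrodynamic limits and classify the collision invariants on the sphere.

In the plane, odd deformations of the Fermi circle are invisible at first order; see Ledwith, Guo and Levitov [11]. There we use a quantitative argument based on Crofton's chord formula. Its last step borrows the reduction to second moments of Yan and Yao [12].

**Notation.** $B_R$ is the ball of radius $R$ centred at $0$. We write
$$u=|v|^2-1,\qquad \Delta\psi=\psi_1+\psi_2-\psi_3-\psi_4,\qquad \operatorname{logit}f=\log(f/\bar f).$$
Put $\Phi_\theta(r)=(1+e^{r/\theta})^{-1}$ for $\theta>0$, and $\Phi_0=1_{\{r<0\}}$. We pass to subsequences without comment.

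## 2. Collision geometry and algebra

A nondegenerate collision is a rectangle
$$v_1=se+y,\quad v_3=te+y,\quad v_4=se+y',\quad v_2=te+y',\tag{2.1}$$
with $e\in S^{n-1}$, $s<t$, and $y,y'\perp e$. Carleman's change of variables reads
$$d\mu=2^{n-1}\Big(\frac{t-s}{|v_1-v_2|}\Big)^{n-2}de\,ds\,dt\,dy\,dy'=\frac{2^{n-1}\,dv_1\,dv_3\,dy'}{|v_1-v_2|^{n-2}|v_1-v_3|}.\tag{2.2}$$
The measure $\mu$ is invariant under the symmetries that permute the vertices of the rectangle.

Call a collision *wide* if $|\cos\vartheta|\le\frac12$. Its sides then lie between $\frac12$ and $\frac{\sqrt3}2$ times its diagonal. By (2.2), the restriction of $\mu$ to wide collisions has a bounded marginal density in each pair $(v_i,v_k)$, $i\ne k$.

**A planar measure.** If $n=2$, the image of $\mu$ under $(u_1,u_3,u_4)$ has a density bounded below on each region $\{-1<u_i<R^2-1,\ 1\le i\le4\}$. To see this, assume by symmetry that $|v_1|$ is the smallest of the four speeds, and use $s^2,t^2,y^2,y'^2$ as variables. The density is a constant multiple of
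$$\int_0^{|v_1|^2}\frac{d(s^2)}{|s||y||t||y'|}\ \ge\ \frac1{R^2}\int_0^{|v_1|^2}\frac{dx}{\sqrt{x(|v_1|^2-x)}}=\frac\pi{R^2}.$$
Dividing $\mu$ by this density gives a rotation-invariant measure $\mu'$ such that
$$\mu'\text{ has image }du_1\,du_3\,du_4,\qquad \mu'\le C_R\,\mu\ \text{ on collisions inside }B_R.\tag{2.3}$$
By rotation invariance, in a $\mu'$-integral whose weight depends only on the energies, a function of one vertex may be replaced by its circular mean.

**Pointwise inequalities.** Fix $F\in\mathcal E$ and write $g=g_{f,F}$. We treat two exponents $p=1,2$ together:
$$g^{(2)}=g,\quad X^{(2)}=X,\qquad g^{(1)}=f-F,\quad X^{(1)}=\Pi^+-\Pi^-,\qquad W=|g^{(p)}|^p.$$
Note that $|X^{(1)}|\le(\sqrt{f_1}+\sqrt{f_3})|X|\le2|X|$.

**Lemma 1.**

(i) $g^2\le|f-F|\le g^2+2|g|\sqrt{f\bar f}$. If $F\in\mathcal E_0$, then $g^2=|f-F|$.

(ii) $(f_1-f_3)(f_2-f_4)\le X^2$.

(iii) If $F\in\mathcal E_+$ and $w=\sqrt{F\bar F}$, then $\big|X-\sqrt{w_1w_2w_3w_4}\,\Delta(g/w)\big|\le C\sum_{i<k}|g_ig_k|$.

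(iv) If $f_3,f_4,F_1,F_3,F_4\le\varepsilon\le\frac12$, then
$$f_2W_1\le C\big(|X^{(p)}|^p+(F_1+F_3)W_2+\varepsilon(W_3+W_4)\big).$$
The same holds with $f,F$ replaced by $\bar f,\bar F$.

*Proof.* Put $a=f^{1/p}$, $a'=\bar f^{1/p}$, $A=F^{1/p}$ and $A'=\bar F^{1/p}$. For $p=2$ write $a=\sin\alpha$ and $A=\sin\beta$ with $\alpha,\beta\in[0,\pi/2]$, so that $g=\sin(\alpha-\beta)$.

(i) Use $f-F=\sin(\alpha-\beta)\sin(\alpha+\beta)$ and $|g|\le\sin(\alpha+\beta)\le|g|+\sin2\alpha$.

(ii) With $P=f_1\bar f_3$, $N=\bar f_1f_3$, $P'=f_2\bar f_4$ and $N'=\bar f_2f_4$, we have
$$X^2-(P-N)(P'-N')=(\sqrt{PN'}-\sqrt{NP'})^2 .$$

(iii) Insert $a=\sqrt{1-g^2}\,A+gA'$ and $a'=\sqrt{1-g^2}\,A'-gA$ into $X$ and expand. The term with no factor $g_i$ is a multiple of $X_F=0$. The term with the single factor $g_i$ is
$$\pm\sqrt{w_1w_2w_3w_4}\,\frac{g_i}{w_i}\prod_{k\ne i}\sqrt{1-g_k^2},$$
with the sign of the $i$th term of $\Delta$. Here $\sqrt{w_1w_2w_3w_4}/w_i\le2$ and $1-\sqrt{1-g_k^2}\le|g_k|$. All other terms contain two different factors $g_ig_k$.

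(iv) Let $Y$ be $X^{(p)}$ with $f_1$ replaced by $F_1$. Then
$$g^{(p)}_1\,a_2a_3'a_4'=A_1'X^{(p)}-a_1'Y .$$
Since $X_F=0$,
$$Y=A_1(a_2a_3'a_4'-A_2A_3'A_4')-A_1'(a_2'a_3a_4-A_2'A_3A_4).$$
Also $|a-A|,|a'-A'|\le\sqrt2\,|g^{(p)}|$. Telescoping gives
$$|Y|\le\sqrt2\Big((A_1+A_3)|g_2^{(p)}|+(A_1+a_4)|g_3^{(p)}|+(A_1+A_3)|g_4^{(p)}|\Big).$$
Take $p$th powers. ∎

Since $\|f\bar f\|\le\delta(f)$, part (i) and Cauchy–Schwarz give, on $\mathcal A_K$,
$$d_2^2\le d\le\delta\le K,\qquad d\le3\sqrt\delta\,d_2 .\tag{2.4}$$
Only the first inequality in Theorem 1(a) therefore needs proof.

## 3. Localization

The first lemma removes large velocities.

**Lemma 2.** *Let $f\in\mathcal A_K$.*

*(i) If $F\in\mathcal E$ and $F\le Me^{-|v|^2/M}$, there are $R\ge2$ and $C$, depending only on $n,K,M,\mathcal B$, such that*
$$\|W\|\le C\,\mathcal D(f)^{p/2}+C\int_{B_R}W\qquad(p=1,2).$$

*(ii) If $0<\lambda<1$ and $R\ge R(n,K,\lambda)$, then $|\{f>\lambda\}\cap(B_{2R}\setminus B_R)|\le C\,\mathcal D(f)$, with $C$ independent of $f$.*

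*Proof.* The mass and energy bounds give $R_0,c_0>0$ such that $S_0=\{v\in B_{R_0}:f\ge c_0\}$ has measure at least $c_0$. For $|v_1|\ge R\ge10R_0$, consider wide collisions with $v_2\in S_0$. They satisfy
$$|v_1|/3\le|v_3|,|v_4|\le2|v_1|,\qquad \mathcal B\ge c\langle v_1\rangle^\gamma .$$
The set $\{f>\varepsilon\}\setminus B_{R/3}$ has measure at most $9K/(\varepsilon R^2)$. Take $R$ large in terms of $\varepsilon$. By the marginal bound, the set of these $(v_2,\sigma)$ with $f_3,f_4\le\varepsilon$ has measure at least $c$, where $c$ is independent of $\varepsilon$, $R$ and $v_1$.

(i) Enlarge $R$ so that also $F_1,F_3,F_4\le\varepsilon$. Multiply Lemma 1(iv) by $\langle v_1\rangle^\gamma$ and integrate over these collisions. The marginal bounds give
$$\int_{|v|>R}W\langle v\rangle^\gamma\le C\mathcal D(f)^{p/2}+C\|F\|\int_{S_0}W+C\varepsilon\|W\|,$$
with $C$ independent of $\varepsilon$ and $R$. For $p=1$ we used Cauchy–Schwarz, and the fact that the integral of $\langle v_1\rangle^\gamma(f_1+f_3)$ over these collisions is at most $C\|f\|$. Since $\|W\|<\infty$, the last term can be absorbed for small $\varepsilon$.

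(ii) Take $\varepsilon=\sqrt{\lambda c_0}/4$. If $f_1>\lambda$, then $X\ge\varepsilon$ on these collisions. Integrate $\mathcal BX^2$. ∎

The second lemma localizes to a shell around the unit sphere.

**Lemma 3.** *Fix $R\ge2$ and put $\kappa=1/(4R^2)$. There are $\varepsilon\in(0,\frac12]$ and $c,C>0$, depending only on $n,R,\mathcal B$, with the following property. Let $\rho>0$, and let $F\in\mathcal E$ satisfy $|F-1_{B_1}|\le\varepsilon$ on $\{|u|\ge\kappa\rho\}$. Put*
$$N=\{v\in B_R:\ |u|\ge\kappa\rho,\ |f-1_{B_1}|>\varepsilon\}.$$

*(a) If $n\ge3$ and $|N|\le c\rho$, then*
$$\int_{B_R}g^2\le C\rho^{-2}\mathcal D(f)+2\int_{|u|<\rho}g^2.$$

*(b) If $n=2$ and (H′) holds, then*
$$\int_{B_R}|f-F|\le C\rho^{-1}\mathcal D(f)^{1/2}+C|N|+2\int_{|u|<\rho}|f-F|.$$

*Proof.* Consider collisions with $v_1\in B_R$, $|u_1|\ge\rho$ and
$$\kappa\le-u_2/u_1\le2\kappa,\qquad |u_3-u_4|\le|u_1|/4.\tag{3.1}$$
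Then $|u_2|\le\frac12$ and $u_3/u_1,\,u_4/u_1\in[\frac14,\frac58]$. All vertices lie in $B_R$, and $\kappa|u_1|\le|u_i|\le|u_1|$. If $v_2,v_3,v_4\notin N$, then Lemma 1(iv), applied to $\bar f,\bar F$ when $u_1<0$, gives
$$W_1\le C|X^{(p)}|^p+C\varepsilon(W_2+W_3+W_4).\tag{3.2}$$
We will also use
$$\sup_{x>0}\int_{B_R\cap\{x\le|u|\le x/\kappa\}}\frac{dv}{|u|}\le C.\tag{3.3}$$

(a) Fix $v_1$, and keep only the wide collisions satisfying (3.1) and $|v_1\cdot v_2|\le\frac12|v_1||v_2|$. For these, $|v_1\pm v_2|\ge\frac12$ and $\mathcal B\ge c$. The allowed $v_2$ have measure $\asymp|u_1|$.

We have $u_3-u_4=|v_1-v_2|\,(v_1+v_2)\cdot\sigma$. So the allowed $\sigma$ form the intersection of an equatorial band of width $\asymp|u_1|$ with the equatorial band $|\cos\vartheta|\le\frac12$. Because $n\ge3$, this intersection has measure $\asymp|u_1|$. Hence the allowed $(v_2,\sigma)$ have measure at least $cu_1^2$.

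On this set, the marginal density of $v_2$ is at most $C|u_1|$. The same holds for $v_3$ by (2.2), because for $n\ge3$ a hyperplane meets $\{|u|\le|u_1|\}$ in area at most $C|u_1|$. By symmetry it holds for $v_4$.

If $|N|\le c\rho$ with $c$ small, deleting the collisions with $v_2$, $v_3$ or $v_4$ in $N$ removes at most half the measure. Averaging (3.2) over the rest gives
$$g(v_1)^2\le\frac C{u_1^2}\int\mathcal BX^2\,dv_2\,d\sigma+\frac{C\varepsilon}{|u_1|}\int_{B_R\cap\{\kappa|u_1|\le|u|\le|u_1|\}}g^2 .$$
Integrate in $v_1$, use (3.3), and choose $\varepsilon$ with $C\varepsilon\le\frac12$.

(b) After adding $\sum_{i=2}^41_N(v_i)$ to its right side, (3.2) holds for all the collisions (3.1). Integrate it, with $p=1$, against the restriction of $u_1^{-2}\mu'$ to those collisions.

For fixed $u_1$, the allowed $(u_3,u_4)$ fill a rectangle of area $cu_1^2$ and diameter at most $C|u_1|$. So the $v_1$-marginal of this measure is $c\,dv$ on $B_R\cap\{|u|\ge\rho\}$. By (3.3), the other three marginals are at most $C\,dv$. The measure has bounded mass and is at most $C\rho^{-2}\mathcal B\mu$. Apply Cauchy–Schwarz to the term $|X^{(1)}|$, and absorb the $\varepsilon$-term as before. ∎

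## 4. Compactness

We work in two settings. Each has a state space $Z$, a parameter manifold $\Omega$ of triples $(\xi,y,y')$ with $y,y'\in Y_\xi$, and vertex maps $z_i^j\to z_i$ from $\Omega$ to $Z$. We give $\Omega$ the measure $d\xi\,dy\,dy'$.

**Setting I ($n\ge2$).** Take $Z=\mathbb R^n$, $\xi=(e,s,t)$, $Y_\xi=e^\perp$ and $y\ne y'$. Let $z_i^j=z_i=v_i$ as in (2.1), and put $\delta_j=1$.

**Setting II ($n\ge3$).** Let $\delta_j\to0$ and $Z=S^{n-1}\times\mathbb R$. At stage $j$, identify $(\omega,r)\in Z$ with $v=\sqrt{1+\delta_jr}\,\omega$, so that $r=u/\delta_j$. On compact subsets of $Z$, $dv=(\frac12+o(1))\,\delta_j\,dz$.

Take $\xi=(e,a,h)\in S^{n-1}\times(0,1)\times\mathbb R$ and $Y_\xi=(S^{n-1}\cap e^\perp)\times\mathbb R$. Let $\Omega$ consist of the triples $(\xi,(\zeta,r),(\zeta',r'))$ with $\zeta'\ne\pm\zeta$. Define $z_i^j$ by substituting in (2.1)
$$s=-a,\quad t=\sqrt{a^2+\delta_jh},\quad y=\sqrt{1-a^2+\delta_jr}\,\zeta,\quad y'=\sqrt{1-a^2+\delta_jr'}\,\zeta'.$$
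On each compact set these maps are defined for large $j$. With $b=\sqrt{1-a^2}$, they converge smoothly to
$$z_1=(b\zeta-ae,\,r),\quad z_3=(b\zeta+ae,\,r+h),\quad z_4=(b\zeta'-ae,\,r'),\quad z_2=(b\zeta'+ae,\,r'+h).$$

In both settings, (2.2) and (H) give, for compact $\mathcal K\subset\Omega$ and large $j$,
$$\int_{\mathcal K}X_f^2\le C_{\mathcal K}\,\delta_j^{-3}\,\mathcal D(f).\tag{4.1}$$

**Pair maps.** Every map $(z_i,z_k):\Omega\to Z^2$ with $i\ne k$ is a submersion. In Setting I this follows from equivariance under similarities. In Setting II the two energy coordinates are independent linear forms in $(r,r',h)$. The two directions depend $O(n)$-equivariantly on the other variables, and their inner product is $1-2a^2$ or $\pm a^2+(1-a^2)\zeta\cdot\zeta'$. This number lies in $(-1,1)$ and has nonzero derivative in $a$, which proves the claim. Moreover, $z_1$ is onto and the image of $(z_1,z_3)$ has full measure.

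Let $\chi\in C_c(\Omega)$. The images of $\chi\,d\xi\,dy\,dy'$ under $(z_i^j,z_k^j)$ have continuous densities, supported in a fixed compact set, which converge uniformly to the density for $(z_i,z_k)$. Indeed, after a partition of unity we can complete $(z_i,z_k)$ to a coordinate system near the support of $\chi$. The same completion works for large $j$. Then change variables and integrate out the added coordinates.

Consequently:

**(P)** Composition with $(z_i^j,z_k^j)$ is bounded from $L^2_{\rm loc}(Z^2)$ to $L^2_{\rm loc}(\Omega)$, uniformly for large $j$. If $\Theta_j\to\Theta$ weakly or strongly in $L^2_{\rm loc}(Z^2)$, then $\Theta_j(z_i^j,z_k^j)\to\Theta(z_i,z_k)$ in the same sense.

Below, $X_{f_j}$ and $\Delta_j$ are formed with the maps $z_i^j$, and $X_f$ and $\Delta$ with the maps $z_i$.

**Lemma 4.** *If $0\le f_j\le1$ and $X_{f_j}\to0$ in $L^2_{\rm loc}(\Omega)$, then a subsequence converges strongly in $L^2_{\rm loc}(Z)$ to some $f$ with $X_f=0$ a.e.*

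*Proof.* We may assume that $f_j\rightharpoonup f$ and $|f_j(z)-f_j(z')|\rightharpoonup\Theta(z,z')$. Then $\Theta(z,z')\ge|f(z)-f(z')|$. We first prove equality.

Put $G_j(\xi,y)=f_j(z_1^j)-f_j(z_3^j)$, so that $G_j(\xi,y')=f_j(z_4^j)-f_j(z_2^j)$. Define $G$ in the same way from $f$. Restrict $\xi$ to a compact set. Let $[\,\cdot\,]$ denote integration over the part of $Y_\xi$ where $|y|\le L$ in Setting I, or $|r|\le L$ in Setting II. The corresponding subset of $\Omega$ has finite measure and all our functions are bounded, so (P) applies on it.

The integral $\int[G_j]^2d\xi$ is a sum of four terms, each involving $f_j$ at two different vertices. Since $f_j\otimes f_j\rightharpoonup f\otimes f$, it converges to $\int[G]^2d\xi$. Next,
$$[|G_j|]^2=[G_j]^2+4[(G_j)_+][(G_j)_-],$$
and the integral of the last term tends to $0$ by Lemma 1(ii). Weak lower semicontinuity gives
$$\int[\Theta(z_1,z_3)]^2d\xi\le\int[G]^2d\xi\le\int[|G|]^2d\xi .$$
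Hence $\Theta(z_1,z_3)=|G|$ a.e. Exhausting $\Omega$, we obtain $\Theta(z,z')=|f(z)-f(z')|$ a.e. on $Z^2$.

Let $Q\subset Z$ be bounded and of positive measure, and let a subscript $Q$ denote the mean over $Q$. Then
$$\int_Q|f_j-(f_j)_Q|\le\frac1{|Q|}\iint_{Q^2}|f_j(z)-f_j(z')|\longrightarrow\frac1{|Q|}\iint_{Q^2}\Theta\le2\int_Q|f-f_Q|.$$
So $\limsup\int_Q|f_j-f|\le3\int_Q|f-f_Q|$. Summing over finer and finer partitions of a compact set gives strong convergence. Finally, (P) gives $X_f=0$. ∎

**Lemma 5.** *If $\psi_j$ is bounded in $L^2_{\rm loc}(Z)$ and $\Delta_j\psi_j\to0$ in $L^2_{\rm loc}(\Omega)$, then a subsequence converges strongly in $L^2_{\rm loc}(Z)$ to some $\psi$ with $\Delta\psi=0$.*

*Proof.* Let $\psi_j\rightharpoonup\psi$ and $\varphi_j=\psi_j-\psi$. By (P), $\Delta\psi=0$ and $\Delta_j\varphi_j\to0$ strongly. Expand $\int\chi(\Delta_j\varphi_j)^2$ for $0\le\chi\in C_c(\Omega)$. The cross terms tend to $0$ because $\varphi_j\otimes\varphi_j\rightharpoonup0$. Hence $\int\chi\,\varphi_j(z_1^j)^2\to0$. Since $z_1$ is a surjective submersion, $\chi$ can be chosen so that its $z_1^j$-marginal is bounded below, for large $j$, on any given compact set. ∎

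**Lemma 6.**

(a) If $\psi\in L^1_{\rm loc}(Z)$ and $\Delta\psi=0$, then $\psi$ is a linear combination of $1,v,|v|^2$ in Setting I, and of $1,\omega,r$ in Setting II.

(b) Let $\phi:\mathbb R\to[0,1]$ be nonincreasing, with $\phi-\Phi_0\in L^1$. If $X_\phi=0$ a.e. on $\{r_1+r_2=r_3+r_4\}$, then $\phi=\Phi_\theta(\cdot-\alpha)$ a.e., for some $\theta\ge0$ and $\alpha\in\mathbb R$.

(c) In Setting II, if $0\le f\le1$, $f-\Phi_0(r)\in L^1(Z)$ and $X_f=0$, then $f=\Phi_\theta(r-\alpha-\beta\cdot\omega)$ for some $\theta\ge0$, $\alpha\in\mathbb R$ and $\beta\in\mathbb R^n$.

*Proof.* (a) Setting I is classical, and the spherical part of Setting II is treated in [10]. We include short proofs. By mollifying with translations in Setting I, or with rotations and translations in $r$ in Setting II, we may assume $\psi$ is smooth.

In Setting I, $\partial_e\partial_{e'}\psi=0$ whenever $e\perp e'$. So $\nabla^2\psi=\lambda(v)I$, and $\lambda$ is constant because $n\ge2$.

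In Setting II, differentiation in $r$ gives $\partial_r\psi(z_1)=\partial_r\psi(z_3)$. So $\psi=\text{const}\cdot r+m(\omega)$. The solutions $m$ form a closed $O(n)$-invariant subspace of $L^2(S^{n-1})$, hence a sum of full spaces of spherical harmonics. For a polynomial solution, differentiation at $a=0$ gives $\partial_em(\zeta)=\partial_em(\zeta')$. For $l\ge2$ this fails with $m=\operatorname{Im}(x_1+ix_2)^l$, when $\zeta,e,\zeta'$ are the first three basis vectors. So $m$ is affine.

(b) The set $I=\{0<\phi<1\}$ is an interval. If it is null, $\phi$ is a translate of $\Phi_0$. Otherwise, the equation shows that when three of the $r_i$ lie in $I$, so does the fourth, up to a null set. This forces $I=\mathbb R$. Then $\operatorname{logit}\phi$ is a locally integrable solution of $\psi(r_1)+\psi(r_2)=\psi(r_3)+\psi(r_4)$, so it is affine. Its slope is negative because $\phi-\Phi_0\in L^1$.

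(c) Put $m(\omega)=\int(f(\omega,r)-\Phi_0(r))\,dr$. Fix a generic $(e,a,\zeta,\zeta')$, with directions $\omega_i$, and write $p_i=f(\omega_i,\cdot)$ and $m_i=m(\omega_i)$. By Lemma 1(ii),
$$\big(p_1(r)-p_3(r+h)\big)\big(p_4(r')-p_2(r'+h)\big)\ge0\quad\text{for a.e. }(h,r,r').$$
The second factor has $r'$-integral $h-h_0$, where $h_0=m_2-m_4$. Therefore $p_1\ge p_3(\cdot+h)$ for $h>h_0$, and $p_1\le p_3(\cdot+h)$ for $h<h_0$.

By continuity of translations, $p_1=p_3(\cdot+h_0)$ and $p_1$ is nonincreasing. Integrating gives $h_0=m_3-m_1$. Thus $\Delta m=0$, and $m$ is affine by (a).

Also $p_1(\cdot+m_1)=p_3(\cdot+m_3)$ for a.e. pair $(\omega_1,\omega_3)$. So $f=\phi(r-m(\omega))$ for a single nonincreasing $\phi$. Since $\Delta m=0$, part (b) applies to $\phi$. ∎

## 5. Proof of Theorem 1(a) and (c)

**Limits and normalization.** Let $f_j\in\mathcal A_K$ with $\mathcal D(f_j)\to0$. By Lemma 4 in Setting I, $f_j$ converges in $L^1_{\rm loc}$ to a function $F_\infty$ with $X_{F_\infty}=0$. The energy bound gives $F_\infty\in\mathcal A_K$, so $F_\infty\in\mathcal E$ by Lu's theorem. Lemma 2(i) with $p=1$ gives
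$$\|f_j-F_\infty\|\to0.\tag{5.1}$$

*Case I* is $F_\infty\in\mathcal E_+$. Here we put $\delta_j=1$.

*Case II* is $F_\infty\in\mathcal E_0$, so that $\delta(f_j)\to0$. In our applications $\delta(f_j)>0$. Choose balls whose indicators are within $2\delta(f_j)$ of $f_j$. Their centres and radii converge to those of $F_\infty$. Map them to $B_1$ by similarities. This changes $K,d,\delta,d_2,\mathcal D$ by bounded factors, and the rescaled kernels satisfy (H), and (H′) if assumed, uniformly in $j$. We may therefore assume
$$\|f_j-1_{B_1}\|\le C\delta_j,\qquad \delta_j:=\delta(f_j)\to0.\tag{5.2}$$

Suppose now that (a) or (c) fails. We obtain a sequence with $d_2(f_j)>0$ and
$$\mathcal D(f_j)=o\big(\delta_j^2\,d_2(f_j)^2\big),\tag{5.3}$$
either in Case I with $n\ge2$ or in Case II with $n\ge3$. We use the corresponding setting of Section 4 and show that (5.3) is impossible.

**Step 1: localization.** In Case I, call a sequence $F_j\in\mathcal E_+$ *admissible* if the coefficients of $\operatorname{logit}F_j$ converge to those of $\operatorname{logit}F_\infty$. In Case II, call $F_j$ admissible if
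$$F_j=\Phi_{\theta_j}(u/\delta_j-\alpha_j-\beta_j\cdot v)$$
with convergent parameters and $\theta_j\ge0$. Such $F_j$ belong to $\mathcal E$ for large $j$.

For every admissible sequence there is a compact $U\subset Z$ such that, for large $j$,
$$\|g_{f_j,F_j}^2\|\le C\delta_j^{-2}\mathcal D(f_j)+C\delta_j\int_Ug_{f_j,F_j}^2\,dz.\tag{5.4}$$
In Case I this is Lemma 2(i). In Case II, the bound $|v|\le1+|u|$ gives $|F_j-1_{B_1}|\le Ce^{-c|u|/\delta_j}$. Apply Lemma 2(i), and then Lemma 3(a) with $\rho=L\delta_j$. By (5.2), $|N|\le C\delta_j/\varepsilon$, so the hypotheses of Lemma 3(a) hold for large fixed $L$.

**Step 2: the limit has positive temperature.** In Case II, (2.4) and (5.3) give $\mathcal D(f_j)=o(\delta_j^3)$. By (4.1) and Lemma 4, $f_j\to\phi$ in $L^2_{\rm loc}(Z)$ with $X_\phi=0$. By (5.2), $\phi-\Phi_0\in L^1(Z)$. Lemma 6(c) gives $\phi=\Phi_\theta(r-\alpha-\beta\cdot\omega)$.

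Apply (5.4) with the constant parameters $\theta,\alpha,\beta$. It gives $\|g_{f_j,F_j}^2\|=o(\delta_j)$. If $\theta=0$, then $F_j\in\mathcal E_0$ and $\|f_j-F_j\|=o(\delta_j)$, contrary to the definition of $\delta_j$. Hence $\theta>0$.

In Case I put $\phi=F_\infty$. In both cases we now have $f_j\to\phi$ in $L^2_{\rm loc}(Z)$, $0<\phi<1$, and
$$\eta_j:=d_2(f_j)/\sqrt{\delta_j}\to0.$$

**Step 3: linearization.** Choose new $F_j\in\mathcal E$ such that $g_j=g_{f_j,F_j}$ satisfies $\|g_j^2\|\le2d_2(f_j)^2$. Then $g_j/\eta_j$ is bounded in $L^2_{\rm loc}(Z)$. So $F_j\to\phi$ locally in measure, and $F_j\in\mathcal E_+$ for large $j$.

The function $\operatorname{logit}F_j$ is a linear combination of $1,v,u/\delta_j$. These functions converge locally uniformly on $Z$ to linearly independent functions. Convergence in measure therefore forces the coefficients to converge. So $(F_j)$ is admissible, and $w_j=\sqrt{F_j\bar F_j}$ converges locally uniformly to $w=\sqrt{\phi\bar\phi}>0$.

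Put $\psi_j=g_j/(\eta_jw_j)$. By (4.1) and (5.3), $X_{f_j}=o(\eta_j)$ in $L^2_{\rm loc}(\Omega)$. By (P), each product $g_j(z_i^j)g_j(z_k^j)$ with $i\ne k$ is $O(\eta_j^2)$ there. Lemma 1(iii) thus gives $\Delta_j\psi_j\to0$. By Lemmas 5 and 6(a), $\psi_j\to q$ strongly in $L^2_{\rm loc}(Z)$, where $q$ has the form in Lemma 6(a).

Let $q_j$ be the corresponding combination of $1,v,u/\delta_j$, so that $q_j\to q$ locally uniformly. Define an admissible sequence by
$$\operatorname{logit}\tilde F_j=\operatorname{logit}F_j+2\eta_jq_j .$$
Then
$$\epsilon_j:=\arcsin\sqrt{\tilde F_j}-\arcsin\sqrt{F_j}=\eta_j(wq+o(1))$$
locally uniformly. Hence
$$g_{f_j,\tilde F_j}=g_j\cos\epsilon_j-\sqrt{1-g_j^2}\,\sin\epsilon_j=o(\eta_j)\quad\text{in }L^2_{\rm loc}(Z).$$
By (5.3) and (5.4),
$$d_2(f_j)^2\le\|g_{f_j,\tilde F_j}^2\|=o(d_2(f_j)^2),$$
a contradiction. ∎

## 6. Approximate radial symmetry in the plane

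In this section $n=2$, and $\psi^*$ denotes the symmetric decreasing rearrangement of $\psi$.

**Proposition 7.** *Let $0\le\varphi\le1$ be supported in $B_R$, with $|\{\varphi>\frac12\}|\ge1$. Let $0<\lambda_*<\frac14$, and put*
$$\psi=(\varphi-\lambda_*)_+,\qquad \mathcal M=\int(\varphi_1-\varphi_3)_+(\varphi_2-\varphi_4)_+\,d\mu .$$
*If $b$ is the barycentre of $\psi$, then*
$$\int|\psi(v+b)-\psi^*(v)|\,dv\le C(R,\lambda_*)\,\mathcal M^{1/6}.$$

*Proof.* We may assume $\mathcal M\le1$. Fix any $\tau\in(0,1]$ with $\mathcal M\le\tau^3$. We prove the bound $C\sqrt\tau$.

**Step 1: ranking rows and columns.** For $e\in S^1$, let $e'$ be its rotation by $\pi/2$, and write $v=se+ye'$ with $s,y\in J=[-R,R]$. Put $\varrho(s)=\int\varphi(s,y)\,dy$, and define the rank of column $s$ by
$$x(s)=|\{t\in J:\varrho(t)>\varrho(s)\}|+|\{t\in J:t<s,\ \varrho(t)=\varrho(s)\}|.$$
This function is measurable in $(e,s)$ and carries Lebesgue measure on $J$ to Lebesgue measure on $[0,2R]$. Let $\tilde x(y)$ be the rank function for the direction $e'$. Write $s\prec t$ if $x(s)<x(t)$; this implies $\varrho(s)\ge\varrho(t)$.

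Put $P(s,t)=\int(\varphi(s,y)-\varphi(t,y))_+\,dy$. For $s\prec t$ we have $m(s,t):=P(t,s)\le P(s,t)$. By (2.2), $\mathcal M=\int de\iint P(s,t)P(t,s)\,ds\,dt$. Hence
$$\int de\iint_{s\prec t}m^2\le\int de\iint_{s\prec t}mP\le\tau^3.\tag{6.1}$$

For $0<\lambda<1$ let $E=\{\varphi>\lambda\}$. Denote its columns by $E_s$, their lengths by $\ell(s)$, and the lengths of its rows by $k(y)$. Put
$$q=x(s)^2+\tilde x(y)^2,\qquad L=2\sqrt{|E|/\pi}\le2R,\qquad E^\circ=\{q<L^2\}.$$
In rank coordinates, $E^\circ$ is a quarter disc. Thus $|E^\circ|=|E|$ and $\int_{E^\circ}q=2|E|^2/\pi$. Its column lengths are $\ell^\circ(s)=(L^2-x(s)^2)_+^{1/2}$.

Define two deficits, both functions of $(e,\lambda)$:
$$\Lambda=\int_E\min(q,L^2)-\int_{E^\circ}q=\int_{E^\circ\setminus E}(L^2-q),$$
$$\Lambda'=\int_Eq-\int_{E^\circ}q=\int_{E\triangle E^\circ}|q-L^2|.$$
On $E^\circ$, the function $q$ is uniformly distributed with density $\pi/4$. Therefore
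$$\int|\ell-\ell^\circ|\,ds\le|E\triangle E^\circ|\le\sqrt{2\pi\Lambda}.\tag{6.2}$$

**Step 2: Crofton's formula.** Every $A\subset\mathbb R$ of finite measure satisfies $\iint_{A^2}|s-t|\ge|A|^3/3$. Parametrizing a pair of points by the line through them gives
$$|E|^2=\frac12\int de\int dy\iint|s-t|\,1_E(s,y)1_E(t,y)\,ds\,dt\ \ge\ \frac16\int de\int k^3\,dy .$$
Equivalently,
$$\frac23\int de\int k^3dy\le\int de\int_{E^\circ}q.\tag{6.3}$$

Let $T\in(0,\infty]$ and $(t,y)\in E$. Put
$$\nu=|\{s\prec t:(s,y)\in E\}|,\qquad \nu'=|\{s:x(s)<\min(x(t),T),\ (s,y)\notin E\}|.$$
Then $\nu\ge\min(x(t),T)-\nu'\ge0$, so $\min(x(t),T)^2\le\nu^2+2x(t)\nu'$. In each row of $E$, $\nu$ is uniformly distributed on $[0,k(y)]$. Integrating over $E$ gives
$$\int_E\min(x,T)^2\le\frac13\int k^3dy+2I_T,\qquad I_T=\iint_{s\prec t,\ x(s)<T}x(t)\,|E_t\setminus E_s|\,ds\,dt .$$
After integration in $e$, the corresponding term with $\tilde x$ has the same value. Since $\min(q,T^2)\le\min(x,T)^2+\min(\tilde x,T)^2$, (6.3) yields
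$$\int\Lambda\,de\le4\int I_L\,de,\qquad \int\Lambda'\,de\le4\int I_\infty\,de.\tag{6.4}$$
We have $\int_0^1|E_t\setminus E_s|\,d\lambda=m(s,t)$. So (6.1) and Cauchy–Schwarz give a first bound:
$$\int_0^1\!\!\int\Lambda'\,de\,d\lambda\le C\tau^{3/2}.\tag{6.5}$$

**Step 3: improving the bound.** Put $A(\lambda_0)=\int_{\lambda_0}^1\int\Lambda\,de\,d\lambda$. We claim that
$$A(\lambda_*)\le C\tau^2.\tag{6.6}$$

Let $0<\lambda_0<\lambda_1\le\lambda_*$ and $\beta=\lambda_1-\lambda_0$. Let $L_1$ be the value of $L$ at level $\lambda_1$, and put $m_1=\int_{\lambda_1}^1|E_t\setminus E_s|\,d\lambda\le m$. Since $L$ is nonincreasing in $\lambda$, (6.4) gives
$$A(\lambda_1)\le4\int de\iint_{s\prec t,\ x(s)<L_1}x(t)\,m_1 .$$
By (6.1), the pairs with $P(s,t)>\beta\tau/4$ contribute at most $C\tau^2/\beta$.

For any other pair, $m_1\le\tau$ and $\int_0^1|\ell(s)-\ell(t)|\,d\lambda\le2P(s,t)\le\beta\tau/2$. So $|\ell(s)-\ell(t)|\le\tau$ for at least half of the levels $\lambda\in(\lambda_0,\lambda_1)$. At every level in this interval, $L\ge L_1\ge1$ and $m_1\le\ell(t)$. Consequently
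$$A(\lambda_1)\le\frac{C\tau^2}\beta+\frac8\beta\int_{\lambda_0}^{\lambda_1}\!\!\int\Big(\iint_{\mathcal T}x(t)\min(m,\tau,\ell(t))\,ds\,dt\Big)de\,d\lambda,\tag{6.7}$$
where $\mathcal T=\{s\prec t:\ x(s)<L,\ |\ell(s)-\ell(t)|\le\tau\}$.

Fix $e$ and $\lambda\in(\lambda_0,\lambda_1)$. Put $\epsilon=|\ell-\ell^\circ|$ and $\Sigma=\{s:\ell(s)<\ell^\circ(s)/2\}$. Split $\mathcal T$ into three parts.

*Pairs with $x(t)\le L$.* Here
$$x(t)^2-x(s)^2=\ell^\circ(s)^2-\ell^\circ(t)^2\le C\big(\tau+\epsilon(s)+\epsilon(t)\big).$$
Where $\epsilon(t)\le\epsilon(s)$, integrate $x(t)$ first in $t$. Elsewhere integrate first in $s$, using $x(t)(x(t)-x(s))\le x(t)^2-x(s)^2$. By (6.2), the integral of $x(t)$ over these pairs is at most $C(\tau+\sqrt\Lambda)$.

*Pairs with $x(t)>L$ and $s\notin\Sigma$.* Here
$$L-x(s)\le\ell^\circ(s)\le2\ell(s)\le2(\tau+\epsilon(t)).$$
The integral of $x(t)$ is again at most $C(\tau+\sqrt\Lambda)$. By Cauchy–Schwarz, these first two parts contribute at most
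$$C\Big(\iint_{s\prec t}m^2\Big)^{1/2}(\tau+\sqrt\Lambda)^{1/2}$$
to the inner integral in (6.7).

*Pairs with $x(t)>L$ and $s\in\Sigma$.* A column $s\in\Sigma$ misses at least half of $E_s^\circ$. On that section, $L^2-q=\ell^\circ(s)^2-\tilde x^2$ with $\tilde x$ uniformly distributed on $[0,\ell^\circ(s)]$. The column therefore contributes at least $c\,\ell^\circ(s)^3\ge c(L-x(s))^{3/2}$ to $\Lambda$. It follows that $|\Sigma|\le C\Lambda^{2/5}$.

Also $\int_{x(t)>L+h}\ell(t)\,dt\le\Lambda'/h$ for every $h>0$. Hence
$$\int_{x(t)>L}\min(\tau,\ell(t))\,dt\le\inf_{h>0}(\tau h+\Lambda'/h)=2\sqrt{\tau\Lambda'} .$$
So the third part contributes at most $C\Lambda^{2/5}\sqrt{\tau\Lambda'}$.

Insert these bounds in (6.7), and use Hölder's inequality, (6.1) and (6.5). We obtain
$$A(\lambda_1)\le\frac C\beta\Big(\tau^2+\tau^{3/2}A(\lambda_0)^{1/4}+\tau^{5/4}A(\lambda_0)^{2/5}\Big)\le\frac18A(\lambda_0)+\frac{C\tau^2}{\beta^2}.$$
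The last step uses Young's inequality and $(\tau^{5/4})^{5/3}=\tau^{25/12}\le\tau^2$. Since $A$ is bounded, iteration along the levels $2^{-i}\lambda_*$ proves (6.6).

**Step 4: from ranks to symmetry.** The Coulomb energy satisfies
$$\mathcal I(\psi):=\iint\frac{\psi(v)\psi(v')}{|v-v'|}\,dv\,dv'=\frac12\int de\int\Big(\int\psi(s,y)\,dy\Big)^2ds .$$
By (6.2) and (6.6), the projection $\int\psi\,dy=\int_{\lambda_*}^1\ell\,d\lambda$ is within $C\tau$ of $\int_{\lambda_*}^1\ell^\circ\,d\lambda$ in $L^1(de\,ds)$. The latter function is the projection of $\psi^*$ evaluated at $x(s)/2$, and $x(s)/2$ has the same distribution as $|s|$. All these projections are bounded. Hence $|\mathcal I(\psi^*)-\mathcal I(\psi)|\le C\tau$.

The function $\Gamma(r)=r^2+16R^3/r$ decreases on $(0,2R]$. Apply Riesz's rearrangement inequality [13, Theorem 3.7] with the kernel $(\Gamma(|z|)-\Gamma(2R))1_{\{|z|\le2R\}}$. It gives
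$$\iint|v-v'|^2\big(\psi(v)\psi(v')-\psi^*(v)\psi^*(v')\big)\,dv\,dv'\le16R^3\big(\mathcal I(\psi^*)-\mathcal I(\psi)\big)\le C\tau .$$
The left side equals $2(\int\psi)\int|v|^2(\psi(v+b)-\psi^*(v))\,dv$, and $\int\psi\ge\frac14$.

Finally, using $\pi|v|^2$ as the radial variable shows that every bounded planar set $G$ satisfies
$$\int_G|v|^2-\int_{G^*}|v|^2\ge\frac{|G\triangle G^*|^2}{4\pi}.$$
Apply this to the level sets of $\psi(\cdot+b)$ and use Jensen's inequality. We get $\big(\int|\psi(\cdot+b)-\psi^*|\big)^2\le C\tau$. ∎

## 7. Proof of Theorem 1(b)

We need a standard stability property of Cauchy's equation.

**Lemma 8.** *For $L\ge1$ and $\psi\in L^1(-10L,10L)$, there is an affine function $\ell$ such that*
$$\int_{-L}^L|\psi-\ell|\le C_L\,\epsilon,\qquad \epsilon:=\int_{|r_i|\le10L}|\Delta\psi|\,dr_1\,dr_3\,dr_4,$$
*where $r_2=r_3+r_4-r_1$.*

*Proof.* Put $b(h)=\int_0^1(\psi(r+h)-\psi(r))\,dr$ and $G(x,y)=\psi(x)-\psi(y)-b(x-y)$. Then $\iint_{|x|,|y|\le3L}|G|\le\epsilon$.

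Let $\chi$ be a smooth probability density supported in $(-1,1)$, and put $\tilde b=b*\chi*\chi$. Integrating $G$ against $(\chi*\chi)(y)$ gives $\int_{-L}^L|\psi-\text{const}-\tilde b|\le C\epsilon$. Integrating $G$ against $\chi'(x_0-x)\chi'(y)$ gives $|\tilde b''(x_0)|\le C\epsilon$ for $|x_0|\le L$. ∎

Suppose (b) fails. Then there are $f_j\in\mathcal A_K$ with $d_j=d(f_j)>0$ and $\mathcal D(f_j)=o(d_j^6)$. By (2.4), $\mathcal D(f_j)=o(d_2(f_j)^2)$, so Section 5 excludes Case I. We may assume (5.2). Note that $d_j\le\delta_j$.

**Step 1: radial approximation.** Fix $0<\lambda<\frac18$, take $R\ge1/\lambda$ as in Lemma 2(ii), and put $\varphi=(f_j-\lambda)_+1_{B_R}$.

The integrand of $\mathcal M$ vanishes unless $v_1,v_2\in B_R$, and then $v_3,v_4\in B_{2R}$. By Lemma 1(ii), it is at most $X_{f_j}^2$ unless $v_3$ or $v_4$ lies in the set of Lemma 2(ii). Using (H′), we get $\mathcal M\le C_\lambda\mathcal D(f_j)$. For large $j$, Proposition 7 applies with $\lambda_*=\lambda$ and gives an error $o(d_j)$.

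Now let $\lambda$ tend to $0$ sufficiently slowly with $j$, and write $\lambda_j=2\lambda$. We obtain points $b_j$ and radially nonincreasing functions $\phi_j=\lambda_j+\psi^*$, with values in $[0,1]$, such that
$$\int_{B_R}|\max(f_j,\lambda_j)-\phi_j(\cdot-b_j)|=o(d_j)\quad\text{for every fixed }R.\tag{7.1}$$
The set $\{\phi_j(\cdot-b_j)>\frac12\}$ is a disc centred at $b_j$. By (5.2) and (7.1), inside $B_2$ it differs from $B_1$ by a set of measure $O(\delta_j)$. Hence $|b_j|=O(\delta_j)$. Translating by $b_j$ preserves (5.2) and changes $d_j,\delta_j$ by factors $1+o(1)$. So we may take $b_j=0$.

**Step 2: the profile.** Regard $\phi_j$ as a nonincreasing function of $r=u/\delta_j$. By Helly's theorem, $\phi_j\to\phi$ pointwise. By (5.2) and (7.1), $\phi-\Phi_0\in L^1(\mathbb R)$.

Integrate the inequality $|X^{(1)}_{\phi_j}|\le2|X_{f_j}|+2\sum_i|f_j-\phi_j|(v_i)$ against $\delta_j^{-3}\mu'$. By (2.3), (H′) and Cauchy–Schwarz, for every fixed $L$,
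$$\int_{|r_i|\le L}|X^{(1)}_{\phi_j}|\,dr_1\,dr_3\,dr_4\le C_L\Big(\delta_j^{-3/2}\mathcal D(f_j)^{1/2}+\delta_j^{-1}\int_{|u|\le L\delta_j}|f_j-\phi_j|\,dv\Big).\tag{7.2}$$
The first term on the right is $o(d_j/\delta_j)$. The second is $O(\lambda_j)+o(d_j/\delta_j)$. Hence $X_\phi=0$, and Lemma 6(b) gives $\phi=\Phi_\theta(\cdot-\alpha)$ a.e.

**Step 3: localization.** There is $L\ge1$ with the following property. Whenever $F_j=\Phi_{\theta_j}(u/\delta_j-\alpha_j)$ and $(\theta_j,\alpha_j)\to(\theta,\alpha)$,
$$\|f_j-F_j\|\le C\int_{|u|<L\delta_j}|f_j-F_j|\,dv+o(d_j).\tag{7.3}$$
To see this, apply Lemma 2(i) with $p=1$, and then Lemma 3(b) with $\rho=L\delta_j$. By monotonicity, we can choose $L$ so that, for large $j$, both $F_j$ and $\phi_j$ are within $\varepsilon/2$ of $1_{B_1}$ on $\{|u|\ge\kappa L\delta_j\}$. This choice depends on $(F_j)$ only through the limit $(\theta,\alpha)$.

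On $N$ we then have $|\max(f_j,\lambda_j)-\phi_j|\ge\varepsilon/2$, so $|N|=o(d_j)$ by (7.1). Also $\delta_j^{-1}\mathcal D(f_j)^{1/2}=o(d_j)$. This proves (7.3).

**Step 4: conclusion.** If $\theta=0$, take $F_j=\Phi_0(u/\delta_j-\alpha)\in\mathcal E_0$. Then (7.1) and (7.3) give $\|f_j-F_j\|=o(\delta_j)$, which is impossible.

So $\theta>0$, and $\phi_j\to\phi$ locally uniformly. On any fixed interval of $r$, $\phi_j$ is eventually bounded away from $0$ and $1$. In particular $\phi_j\ge2\lambda_j$ there, which implies
$$|f_j-\phi_j|\le2\,|\max(f_j,\lambda_j)-\phi_j| .$$
Thus $\int_{|u|\le10L\delta_j}|f_j-\phi_j|=o(d_j)$, and the right side of (7.2), with $10L$ in place of $L$, is $o(d_j/\delta_j)$.

On this range, $|\Delta\operatorname{logit}\phi_j|\le C|X^{(1)}_{\phi_j}|$. Lemma 8 gives affine functions $\ell_j$ with
$$\int_{-L}^L|\operatorname{logit}\phi_j-\ell_j|\,dr=o(d_j/\delta_j).$$
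Their coefficients converge to those of $\operatorname{logit}\phi$. Define $F_j$ by $\operatorname{logit}F_j=\ell_j(u/\delta_j)$. Then $\int_{|u|<L\delta_j}|f_j-F_j|=o(d_j)$, and (7.3) gives $d_j\le\|f_j-F_j\|=o(d_j)$, a contradiction. ∎

## 8. Proof of Theorem 2

We use two observations.

First, let $\sharp$ denote reflection in a hyperplane through $0$. For $F\in\mathcal E$, the function $F-F^\sharp$ has constant sign on each side of the hyperplane. So if both the positive and negative parts of $f-f^\sharp$ have integral at least $m$ on one half of $B_2$, then $d(f)\ge cm$.

Second, if $0<f<1$ and $\ell=\operatorname{logit}f$, then
$$(\Pi^+-\Pi^-)\log\frac{\Pi^+}{\Pi^-}=2\Delta\ell\,\sinh\frac{\Delta\ell}2\prod_i\sqrt{f_i\bar f_i}\ \le\ (\Delta\ell)^2e^{|\Delta\ell|/2}\prod_ie^{-|\ell_i|/2}.\tag{8.1}$$

Write $v=(x_1,\dots,x_n)$.

**(a)** Take $\ell=-u/T+\eta\,x_1x_2/\langle v\rangle^2$. Comparison with $1_{B_1}$, and the bound $\|f\bar f\|\le\delta(f)$, give $\delta(f)\asymp T$. Comparison with $\Phi_T(u)$, and the reflection $x_1\mapsto-x_1$, give $d(f)\asymp\eta T$. By (8.1),
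$$D(f)\le C\eta^2\int\langle v_1-v_2\rangle^2e^{-(|u_1|+|u_2|+|u_3-u_4|)/(2T)}\,d\mu .$$
For $n\ge3$, the $\sigma$-integral of $e^{-|u_3-u_4|/(2T)}$ is at most
$$\frac{CT}{|v_1+v_2||v_1-v_2|}\le\frac{CT}{|v_1||v_2|\sin\angle(v_1,v_2)} .$$
The angular singularity is integrable for $n\ge3$, and each radial integral is $O(T)$. Hence $D(f)\le C\eta^2T^3$.

**(b)** Let $\psi\in C_c^\infty(\mathbb R^2)$ be odd and equal to $\operatorname{Im}(x_1+ix_2)^3$ on $B_2$. Put $T=\epsilon^2$, $\tilde u=u-\epsilon\psi$ and $\ell=-\tilde u/T$. Comparison with $1_{B_1}$, and the reflection $x_2\mapsto-x_2$, give $d(f)\asymp\epsilon$.

Consider a rectangle with centre $V$ and sides $k=v_3-v_1$, $l=v_4-v_1$. Then
$$\Delta\psi=\iint_{[-1/2,1/2]^2}\nabla^2\psi(V+sk+tl)(k,l)\,ds\,dt .$$
By oddness this vanishes at $V=0$, so $|\Delta\psi|\le C|V||k||l|$.

We have $2V\cdot k=u_3-u_1$ and $2V\cdot l=u_4-u_1$, and the orthogonal vectors $k,l$ span the plane. Hence $|\Delta\psi|\le C\sum|u_i|$ when $\sum|u_i|\le1$. The same bound holds otherwise because $\psi$ is bounded. Therefore
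$$|\Delta\ell|=\epsilon|\Delta\psi|/T\le C+C\epsilon\sum_i|\tilde u_i|/T .$$
For small $\epsilon$, (8.1) gives $D(f)\le C\int a_1a_3a_4\,d\mu$, where $a=e^{-|\tilde u|/(4T)}$. By (2.2),
$$D(f)\le C\int de\iint a(s,y)\Big(\int a(t,y)\,dt\Big)\Big(\int a(s,y')\,dy'\Big)ds\,dy .$$
The region $s^2+y^2>\frac98$ contributes $O(e^{-c/T})$. Elsewhere $\min(|s|,|y|)\le\frac34$. One of the two lines then crosses the curve $\{\tilde u=0\}$ uniformly transversally, and its line integral is $O(T)$. Thus
$$D(f)\le CT\,\mathcal I(a)+O(e^{-c/T}),$$
with $\mathcal I$ as in Section 6. Finally, $\int a=O(T)$, and the integral of $a$ over any disc of radius $\rho$ is at most $C\min(\rho^2,T\rho)$. So $\mathcal I(a)\le CT^2\log(1/T)$, and $D(f)\le C\epsilon^6\log(1/\epsilon)$. ∎

## 9. Proofs of Theorem 3 and Corollary 4

We first show that, in the class of Theorem 3,
$$\|g_{f,F}^2\|\le C\,\mathcal D(f).\tag{9.1}$$
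Suppose instead that $\mathcal D(f_j)=o(\rho_j^2)$, where $\rho_j^2=\|g_{f_j,F}^2\|>0$. By (5.1), $f_j\to F_\infty\in\mathcal E$. Since $k>2$, $F_\infty$ has the same mass, momentum and energy as $F$. So $F_\infty=F$, $\rho_j\to0$, and $\delta(f_j)\to\delta(F)>0$.

Theorem 1(c) gives $G_j\in\mathcal E$ with $\|g_{f_j,G_j}^2\|=o(\rho_j^2)$. As in Step 3 of Section 5, $G_j\in\mathcal E_+$ for large $j$, and the coefficients of $\operatorname{logit}G_j$ converge to those of $\operatorname{logit}F$. We have $|f_j-G_j|\le|g_{f_j,G_j}|(\sqrt{f_j}+\sqrt{G_j})$ and $k\ge4-\gamma$. Cauchy–Schwarz therefore gives
$$\int\langle v\rangle^2|f_j-G_j|=o(\rho_j).$$

The map from logit coefficients to mass, momentum and energy has an invertible derivative at $F$. Indeed, this derivative is the Gram matrix of $1,v,|v|^2$ with weight $F\bar F$. So the coefficients of $G_j$ and $F$ differ by $o(\rho_j)$, and $\|g_{G_j,F}^2\|=o(\rho_j^2)$. The inequality $|g_{f_j,F}|\le|g_{f_j,G_j}|+|g_{G_j,F}|$ now gives $\rho_j=o(\rho_j)$. This contradiction proves (9.1).

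Since $f$ and $F$ have the same mass, momentum and energy,
$$H:=S(F)-S(f)=\int\Big(f\log\frac fF+\bar f\log\frac{\bar f}{\bar F}\Big).$$
For $a\in[0,1]$ and $b\in(0,1]$,
$$a\log(a/b)-a+b\le C\big(1+\log(1/b)\big)(\sqrt a-\sqrt b)^2 .$$
Apply this to $(f,F)$ and to $(\bar f,\bar F)$. With Hölder's inequality and $g_{f,F}^2\le f+F$, we get
$$H\le C\int\langle v\rangle^2g_{f,F}^2\le C\,\|g_{f,F}^2\|^{\frac{k-2}{k-\gamma}}\Big(\int\langle v\rangle^k(f+F)\Big)^{\frac{2-\gamma}{k-\gamma}} .$$
Together with (9.1), this proves Theorem 3. ∎

For Corollary 4 we use [7, Theorems 1.1 and 1.6(1)], which extend results of [1] from $\gamma\le1$ to $\gamma\le2$. They state that the conservative solution exists and is unique, that it satisfies
$$S(f(t))=S(f_0)+\int_0^tD(f(s))\,ds,$$
and that $\sup_{t\ge1}\int\langle v\rangle^kf(t)<\infty$ for every $k$.

If $F\in\mathcal E_0$, then $f(t)=F$ for all $t$ by Lu's theorem. Otherwise, Theorem 3 shows that $H(t)=S(F)-S(f(t))$ satisfies
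$$H'(t)\le-c_k\,H(t)^{1+\frac{2-\gamma}{k-2}}\qquad\text{for a.e. }t\ge1\text{ and every }k\ge4 .$$
So $H$ decays faster than any power of $t$, and exponentially if $\gamma=2$. Since $\int\bar f\log(\bar f/\bar F)\ge\int(F-f)=0$, Pinsker's inequality gives $\|f(t)-F\|_{L^1}^2\le2\big(\int F\big)H(t)$. ∎

## References

[1] X. Lu, *On spatially homogeneous solutions of a modified Boltzmann equation for Fermi–Dirac particles*, J. Stat. Phys. 105 (2001), 353–388.

[2] X. Lu, *Classification of equilibria for the spatially homogeneous Boltzmann equation for Fermi–Dirac particles*, arXiv:2206.04001.

[3] X. Lu and B. Wennberg, *On stability and strong convergence for the spatially homogeneous Boltzmann equation for Fermi–Dirac particles*, Arch. Ration. Mech. Anal. 168 (2003), 1–34.

[4] B. Liu and X. Lu, *On the convergence to equilibrium for the spatially homogeneous Boltzmann equation for Fermi–Dirac particles*, J. Stat. Phys. 190 (2023).

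[5] T. Borsoni, *Extending Cercignani's conjecture results from Boltzmann to Boltzmann–Fermi–Dirac equation*, arXiv:2304.11956.

[6] T. Borsoni and B. Lods, *Quantitative relaxation towards equilibrium for solutions to the Boltzmann–Fermi–Dirac equation with cutoff hard potentials*, arXiv:2402.06807.

[7] G. An and S. Park, *On the Boltzmann–Fermi–Dirac equation for hard potential: global existence and uniqueness, Gaussian lower bound, and moment estimates*, arXiv:2511.02273.

[8] C. Villani, *Cercignani's conjecture is sometimes true and always almost true*, Comm. Math. Phys. 234 (2003), 455–490.

[9] G. Bianchi and H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.

[10] B. Anwasia and D. Arsénio, *Quantized collision invariants on the sphere*, arXiv:2401.00433; *Hydrodynamics of degenerate Fermi gases on spherical Fermi surfaces*, arXiv:2510.10897.

[11] P. Ledwith, H. Guo and L. Levitov, *The hierarchy of excitation lifetimes in two-dimensional Fermi gases*, arXiv:1905.03751.

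[12] X. Yan and Y. Yao, *Sharp stability for the interaction energy*, arXiv:2008.07502.

[13] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
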